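\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lie}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[3-dimensional metrics with projective vector fields]
{3-dimensional Riemannian metrics with projective vector fields:
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector field is projective if its flow maps unparametrised geodesics to
unparametrised geodesics. Manno and Vollmer gave a list of local normal forms
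for the 3-dimensional Riemannian metrics that have such a field. We derive the
classification by a short, self-contained argument, which rests on one
determinant identity and one Riccati equation. The argument also shows that
the list has to be extended in three places. We prove the extended statement
and give, for each addition, a counterexample to the shorter list.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Basic definitions and description of the problem}

Throughout, $M$ is a 3-dimensional manifold, all objects are smooth, and open
sets are non-empty. Metrics on $M$ are Riemannian, except in
Remark~\ref{rmk:signature}.

\begin{definition}
Metrics with the same unparametrised geodesics are called \emph{projectively
equivalent}. A vector field $v$ is \emph{projective} for $g$ if its local flow
pulls $g$ back to metrics projectively equivalent to~$g$. It is
\emph{homothetic} if $\lie_vg$ is a constant multiple of $g$, so that Killing
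fields count as homothetic. The remaining projective vector fields are
\emph{essential}. We say that $g$ \emph{has no homotheties} if no open set
carries a non-zero homothetic vector field.
\end{definition}

Lie \cite{Lie} asked which surfaces have a projective vector field; for the
solution see \cite{BMM,Mat12} and, concerning singular points, \cite{MMS}.
Our subject is the same question in dimension~3. Straightening a homothetic
vector field to $\partial_x$ gives
\begin{equation}\label{eq:hom}
  g=e^{\lambda x}g_0(y,z)\,,\qquad\lambda\in\R\,,
\end{equation}
where the coefficients of the metric $g_0$ do not depend on $x$. The task is
therefore to find the metrics that have a projective vector field but no
homotheties.

\subsection{State of the art}

Levi-Civita \cite{LC} found the local form of projectively equivalent
Riemannian metrics. Fubini \cite{Fub} and Solodovnikov \cite{Sol} applied it
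to projective vector fields, and the latter reduced the problem to ordinary
differential equations. An explicit list in dimension~3 is the main theorem of
Manno and Vollmer \cite[Theorem~1]{MV}.\footnote{All statements about
\cite{MV}, and all numbers quoted from it, refer to the arXiv version of
October 2021. The journal text has not been compared with it.}

Their proof uses the linear metrisability system \cite{EM}, the bound on the
degree of mobility \cite{KM}, splitting and gluing \cite{BM}, a system of 18
equations for point symmetries, and the 2-dimensional classification
\cite{BMM}. It works out the projective algebras of the Levi-Civita metrics
case by case, and at the end discards the metrics with a homothetic vector
field. We use none of these tools. We also have no need for the projective
algebras of the metrics \eqref{eq:hom}, and we do not rederive that part of
\cite{MV}.

Several known ideas do enter, and we prove each in the form required. That the
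curvature singles out the Levi-Civita coordinates was observed by Fubini, see
the account in \cite{BKM}. Lemma~\ref{la:pencil} is an elementary version of
results of Dunajski and Eastwood \cite{DE,Eas} on the projective Weyl tensor;
in \cite{Eas} they yield a short proof of the bound on the degree of mobility.
Lemma~\ref{la:LC} is Levi-Civita's theorem. The equations in
Lemmas~\ref{la:riccati}, \ref{la:111} and~\ref{la:21} correspond to equations
of \cite{Sol} and \cite[Lemmas~4 and~9, Proposition~12]{MV}. What we add is a
direct route to these equations and a complete integration of them.

\subsection{A first look at the results}

As in \cite{MV}, the normal forms hold around generic points.

\begin{theorem}\label{thm:main}
Let $g$ be a Riemannian metric on $M$ with a projective vector field that
vanishes on no open set. Then every point of an open dense subset of $M$ has a
coordinate neighbourhood in which $g$ is of the form \eqref{eq:hom} or is one
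of the following.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item For constants $k_i\ne0$ and $\mu$,
\[
  g=\sum_{i=1}^3k_i\prod_{j\ne i}\bigl(F_i(x^i)-F_j(x^j)\bigr)\,
     e^{2\mu x^i}(dx^i)^2\,,\qquad
  v=\partial_1+\partial_2+\partial_3\,.
\]
Here either all $F_i$ are $\tan$, or all $F_i$ are $t\mapsto1/t$ and $\mu=1$,
or each $F_i$ is one of $\tanh$ and $\coth$.
\item For a constant $\beta\ne0$ and
$F(z)\in\{1/z,\ \tan z,\ \tanh z,\ \coth z\}$,
\[
  g=\beta F'(z)\,(h+dz^2)\,,\qquad v=F(z)\,\partial_z\,.
\]
Here $h$ is a 2-dimensional metric in $x,y$ without non-zero Killing fields.
If $F=1/z$, then $h$ has no homotheties.
\item For constants $k\ne0$ and $\kappa\ne0$,
\[
  g=|Z(t)|\,e^{\kappa x}h_0+k\,Z(t)^2e^{(\kappa-c)t}dt^2\,,\qquad
  v=\partial_x+\partial_t\,.
\]
Here $h_0$ is a 2-dimensional metric in $x,y$ whose coefficients depend on $y$
only, and $(Z,c)$ is one of $(1/t,\,0)$, $(1+\tanh t,\,2)$ and
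$(1+\coth t,\,2)$.
\end{enumerate}
Conversely, in each of these cases $v$ is an essential projective vector field
of $g$.
\end{theorem}

Items (1)--(5) of \cite[Theorem~1]{MV} are the metrics (A) without $\coth$,
and items (6)--(8) are the metrics (B) without $\coth$. So
Theorem~\ref{thm:main} is that theorem with three additions: $\coth$ in (A),
$\coth$ in (B), and the family (C). The added metrics do solve the
differential equations of \cite{MV}. However, the solution $\coth$ of the
Riccati equation is left out there, and (C) appears only for special $h_0$ and
in implicit form, see \cite[Theorem~3]{MV}. (For 2-dimensional analogues of
(C), see \cite[Theorem~1]{BMM}.) With only the eight original items the
statement is false, and each addition contains a counterexample.

\begin{proposition}\label{prop:examples}
Let $g_1$ be the metric \textup{(A)} with all $F_i=\coth$, $\mu=0$ and
$(k_1,k_2,k_3)=(1,-1,1)$, on the domain $0<x^1<x^2<x^3$. Let
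$h_*=e^{2x+y^2}(dx^2+dy^2)$ and
\[
  g_2=\frac{h_*+dz^2}{\sinh^2z}\quad(z>0)\,,\qquad
  g_3=\frac{h_*}{t}+\frac{e^{2t}}{t^2}\,dt^2\quad(t>0)\,.
\]
These Riemannian metrics belong to \textup{(A)}, \textup{(B)} and
\textup{(C)}, respectively. On no open set is any of them isometric to a
metric \eqref{eq:hom}, or to a metric \textup{(A)} or \textup{(B)} without
$\coth$.
\end{proposition}

\subsection{Structure and strategy of the paper}

In Section~\ref{sec:prelim} we encode $\lie_vg$ in a self-adjoint tensor $L$.
Section~\ref{sec:action} contains the main step. At each point, the inverses
of all metrics projectively equivalent to $g$ lie in a plane determined by the
curvature, and differentiating this twice along the flow of $v$ gives a
Riccati equation for $L$. In the coordinates of Section~\ref{sec:LC} this
equation separates the variables. It is integrated in Sections~\ref{sec:111}
and~\ref{sec:21}, where every degenerate case is dismissed by exhibiting a
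Killing field. Section~\ref{sec:proof} assembles the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:examples} treats the counterexamples
and is not needed for the theorem.

We do not use the summation convention. An endomorphism is \emph{scalar} if it
is a multiple of $\Id$, and $\langle\,\cdot\,\rangle$ denotes the linear span
at a point.

\section{Preliminaries}\label{sec:prelim}

\subsection{Projective equivalence}

We start from the textbook criterion, see e.g.\ \cite{Eis}: two torsion-free
connections have the same unparametrised geodesics if and only if
\begin{equation}\label{eq:weyl}
  \bar\nabla_\xi\eta-\nabla_\xi\eta=\phi(\xi)\eta+\phi(\eta)\xi
\end{equation}
for a 1-form $\phi$. For the Levi-Civita connections of $g$ and $\bar g$, the
trace of \eqref{eq:weyl} gives $8\phi=d\log|\det\bar g/\det g|$. Hence
$Q=\nabla\phi-\phi\otimes\phi$ is symmetric, and the curvature tensors satisfy
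\begin{equation}\label{eq:curv}
  \bar R(\xi,\eta)\nu-R(\xi,\eta)\nu
  =Q(\xi,\nu)\eta-Q(\eta,\nu)\xi\ \in\langle\xi,\eta\rangle\,.
\end{equation}

\subsection{The tensor of a projective vector field}

For a vector field $v$, define the self-adjoint $(1,1)$-tensor $L=L_v$ by
\begin{equation}\label{eq:L}
  \lie_vg=g\bigl((L+\tau\Id)\,\cdot\,,\cdot\,\bigr)\,,\qquad\tau=\tr L\,.
\end{equation}
This determines $L$, because $4\tau=\tr_g\lie_vg$. Then $v$ is projective if
and only if $L$ solves Sinyukov's equation \cite{Sin}
\begin{equation}\label{eq:sin}
  2g\bigl((\nabla_\nu L)\xi,\eta\bigr)
  =d\tau(\xi)\,g(\eta,\nu)+d\tau(\eta)\,g(\xi,\nu)\,.
\end{equation}
To see this classical fact, note that $v$ is projective exactly if the
symmetric tensor $S=\lie_v\nabla$ has the form of the right-hand side of
\eqref{eq:weyl}. The Lie derivative of $\nabla g=0$ reads
$(\nabla_\nu\lie_vg)(\xi,\eta)=g(S(\nu,\xi),\eta)+g(\xi,S(\nu,\eta))$, and this
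relation determines $S$. So the condition on $v$ is
\[
  (\nabla_\nu\lie_vg)(\xi,\eta)
  =2\phi(\nu)g(\xi,\eta)+\phi(\xi)g(\eta,\nu)+\phi(\eta)g(\xi,\nu)\,.
\]
The trace over $\xi,\eta$ forces $2\phi=d\tau$, which turns the condition into
\eqref{eq:sin}.

\subsection{The Riccati equation}

Up to a translation of $t$, the non-constant solutions of $Y'=Y^2+\delta$ with
$\delta\in\{0,\pm1\}$ are
\begin{equation}\label{eq:Y}
  \tan t\quad(\delta=1)\,,\qquad -1/t\quad(\delta=0)\,,\qquad
  -\tanh t\,,\ -\coth t\quad(\delta=-1)\,.
\end{equation}
Indeed, these functions and the constant solutions attain every initial value.

\section{The action of a projective vector field on its tensor}
\label{sec:action}

Orient a tangent space, and let $\det$ and $\times$ be the volume form and the
cross product of $g$. The curvature is encoded in a self-adjoint endomorphism
$G$, the Einstein tensor, by
\[
  g\bigl(R(\xi,\eta)\nu,\nu'\bigr)=\det\bigl(G(\xi\times\eta),\nu,\nu'\bigr)\,.
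\]
By Schur's theorem, if $G$ is scalar on a connected open set, then $g$ has
constant curvature there.

\begin{lemma}[cf.\ \cite{DE,Eas}]\label{la:pencil}
Let $\bar g$ be projectively equivalent to $g$, and let $A=\bar g^{-1}g$. At a
point where $G$ is not scalar, $A\in\langle\Id,G\rangle$.
\end{lemma}

\begin{proof}
Write an arbitrary vector as $n=\xi\times\eta$. It is orthogonal to $\xi$ and
$\eta$, so \eqref{eq:curv} gives
\begin{equation}\label{eq:det}
  \det(Gn,An,n)=g\bigl(R(\xi,\eta)An,n\bigr)
  =g\bigl(\bar R(\xi,\eta)An,n\bigr)
  =\bar g\bigl(\bar R(\xi,\eta)An,An\bigr)=0\,.
\end{equation}
In an orthonormal eigenbasis of $G$, with eigenvalues $G_i$, the matrix of $A$
is symmetric and \eqref{eq:det} reads
\[
  \sum_{(i,j,l)\text{ cyclic}}(G_l-G_j)\,n_jn_l\,(An)_i=0\,.
\]
For distinct $i,j,l$, the coefficients of $n_j^2n_l$ and $n_i^2n_l$ give
$(G_l-G_j)A_{ij}=(G_l-G_i)A_{ij}=0$. As $G$ is not scalar, $A$ is diagonal.
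Now \eqref{eq:det} with $n=(1,1,1)$ says that $G$, $A$ and $\Id$ are linearly
dependent.
\end{proof}

\begin{lemma}\label{la:riccati}
Let $v$ be projective and let $G$ be nowhere scalar. Then
$L\in\langle\Id,G\rangle$ at each point. If $L$ is nowhere scalar as well,
there are smooth functions $a,b$ such that
\begin{equation}\label{eq:riccati}
  \lie_vL=L^2+aL+b\Id\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_s$ be the flow of $v$. At a fixed point, the curve
$s\mapsto(\Phi_s^*g)^{-1}g$ lies in the plane $\langle\Id,G\rangle$ by
Lemma~\ref{la:pencil}, and so do its first two derivatives at $s=0$. Since
$\lie_vg^{-1}=-(L+\tau\Id)g^{-1}$, these derivatives are
\[
  -(L+\tau\Id)\qquad\text{and}\qquad(L+\tau\Id)^2-\lie_vL-v(\tau)\Id\,.
\]
Hence the plane contains $L$ and $\lie_vL-L^2$. If $L$ is not scalar, then
$\Id$ and $L$ form a basis of it.
\end{proof}

\section{Levi-Civita metrics}\label{sec:LC}

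\begin{lemma}[Levi-Civita \cite{LC}]\label{la:LC}
Let $L$ be a self-adjoint $(1,1)$-tensor whose eigenvalues $X_1,X_2,X_3$ have
constant multiplicities. Then $L$ solves \eqref{eq:sin} if and only if,
locally, it is a constant multiple of $\Id$ or there are coordinates in which
$(g,L)$ has one of the forms
\begin{align}
  &\text{type [1-1-1]:}&
  g&=\Pi_1h_1+\Pi_2h_2+\Pi_3h_3\,,&
  L\partial_i&=X_i(x^i)\,\partial_i\,,\label{eq:111}\\
  &\text{type [2-1]:}&
  g&=|\zeta(z)|\,(h+dz^2)\,,&
  L&=\rho\Id+\zeta(z)\,\partial_z\otimes dz\,.\label{eq:21}
\end{align}
Here $\Pi_i=\prod_{j\ne i}(X_i-X_j)$ and $h_i=f_i(x^i)(dx^i)^2$, while $\rho$
is a constant and $h$ is a 2-dimensional metric in $x,y$.
\end{lemma}

\begin{proof}
Let $e_i$ be a local orthonormal eigenframe with dual coframe $\theta_i$. Put
$\tau_i=e_i(\tau)$ and $\omega_{ij}=g(\nabla e_i,e_j)$. Recall that
$(\omega_{ij})$ is the only skew-symmetric matrix of 1-forms with
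$d\theta_i=\sum_j\omega_{ij}\wedge\theta_j$. With $\xi=e_i$ and $\eta=e_j$,
Equation \eqref{eq:sin} becomes the system
\begin{equation}\label{eq:frame}
  dX_i=\tau_i\theta_i\,,\qquad
  2(X_i-X_j)\,\omega_{ij}=\tau_i\theta_j+\tau_j\theta_i\quad(i\ne j)\,.
\end{equation}
By the first equation a multiple eigenvalue is constant. This settles the
scalar case.

Suppose that the eigenvalues are distinct. Then \eqref{eq:frame} implies
\begin{equation}\label{eq:closed}
  \sum_{j\ne i}\omega_{ij}\wedge\theta_j
  =\sum_{j\ne i}\frac{\theta_i\wedge dX_j}{2(X_i-X_j)}
  =\tfrac12\,d\log|\Pi_i|\wedge\theta_i\,.
\end{equation}
So the forms $|\Pi_i|^{-1/2}\theta_i$ are closed. Calling them $dx^i$, we
obtain \eqref{eq:111}. Conversely, \eqref{eq:111} gives $dX_i=\tau_i\theta_i$
and $d\theta_i=\frac12d\log|\Pi_i|\wedge\theta_i$. The skew-symmetric forms
defined by the second equation of \eqref{eq:frame} satisfy \eqref{eq:closed},
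and hence are the connection forms.

Suppose that $X_1=X_2=\rho$ and $X_3=\rho+\zeta$ with $\zeta\ne0$. Since
$\nabla\theta_3=\sum_j\omega_{3j}\otimes\theta_j$, System \eqref{eq:frame} is
equivalent to
\[
  d\rho=0\,,\qquad d\zeta=e_3(\zeta)\,\theta_3\,,\qquad
  2\nabla\theta_3=e_3(\log|\zeta|)\,(g-\theta_3^2)\,.
\]
The skew part of the last equation is $d\theta_3=0$. It says that
$\theta_3=dr$ and $e_3=\partial_r$ in suitable coordinates $(x,y,r)$. The
second equation then says that $\zeta=\zeta(r)$. The symmetric part of the
last equation is $\lie_{\partial_r}g=\partial_r(\log|\zeta|)\,(g-dr^2)$, which
says that $g=dr^2+|\zeta|h$ with $h$ independent of $r$. This is
\eqref{eq:21} with $dr=|\zeta|^{1/2}dz$.
\end{proof}

\begin{definition}
A pair $(g,v)$ is \emph{regular}, of type [1-1-1] or [2-1], if $G$ is nowhere
scalar and $(g,L_v)$ has the form \eqref{eq:111} or \eqref{eq:21} on a
coordinate box. By Lemma~\ref{la:LC}, $v$ is then projective.
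\end{definition}

\begin{corollary}\label{cor:split}
For a regular pair, $v(X_i)=X_i^2+aX_i+b$, and $\partial_jv^i=0$ whenever
$X_i\ne X_j$.
\end{corollary}

\begin{proof}
As $L$ is diagonal,
$(\lie_vL)^i_j=v(X_i)\,\delta^i_j+(X_i-X_j)\,\partial_jv^i$. Compare this with
\eqref{eq:riccati}.
\end{proof}

\section{Levi-Civita metrics of type [1-1-1]}\label{sec:111}

\begin{lemma}\label{la:111}
For a regular pair of type [1-1-1] there are constants $a,b$ such that
\begin{equation}\label{eq:ode111}
  v^i=v^i(x^i)\,,\qquad v(X_i)=X_i^2+aX_i+b\,,\qquad\lie_vh_i=-2a\,h_i\,.
\end{equation}
Conversely, a vector field satisfying \eqref{eq:ode111} is an essential
projective vector field of the metric \eqref{eq:111}.
\end{lemma}

\begin{proof}
Corollary~\ref{cor:split} gives the first two equations, with functions $a,b$.
Thus $aX_i+b$ depends on $x^i$ only, and $X_i\,\partial_ja+\partial_jb=0$ for
both indices $i\ne j$. Since the $X_i$ are distinct, $a$ and $b$ are constant.
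The second equation implies
\[
  v(\log|\Pi_i|)=\sum_{j\ne i}(X_i+X_j+a)=X_i+\tau+2a\,.
\]
So, given the first two equations, the third is equivalent to \eqref{eq:L}.
This also proves the converse, because $L$ solves \eqref{eq:sin} by
Lemma~\ref{la:LC} and is not scalar.
\end{proof}

\begin{proposition}\label{prop:111}
If $(g,v)$ is regular of type [1-1-1] and $g$ has no homotheties, then $g$ has
the form \textup{(A)} on some open set. Every metric \textup{(A)} has the
essential projective vector field $\partial_1+\partial_2+\partial_3$.
\end{proposition}

\begin{proof}
Multiplying $v$ by a constant $m\ne0$ turns $(L,a,b)$ into $(mL,ma,m^2b)$. We
may therefore assume that $\delta=b-a^2/4$ lies in $\{0,\pm1\}$, and that
$a\in\{0,-1\}$ if $\delta=0$.

No $X_i$ is constant, for otherwise $|f_i|^{-1/2}\partial_i$ would be a Killing
field. So on a smaller box $v(X_i)=X_i^2+aX_i+b\ne0$ for all $i$, and we can
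reparametrise each coordinate so that $v^i=1$. Then \eqref{eq:ode111} says
precisely that
\[
  Y_i=X_i+\tfrac a2\ \text{ solves }\ Y_i'=Y_i^2+\delta\,,
  \qquad h_i=k_ie^{-2ax^i}(dx^i)^2\,.
\]
After translating the coordinates, the $Y_i$ are given by \eqref{eq:Y}. A
common shift or sign change of the $X_i$ does not affect $\Pi_i$, so $g$ has
the form (A) with $\mu=-a$. The one exception would be $\delta=a=0$, but then
$\sum_ix^i\partial_i$ is a Killing field. Conversely, every metric (A) comes
from such $Y_i$ and $h_i$, and Lemma~\ref{la:111} applies.
\end{proof}

\section{Levi-Civita metrics of type [2-1]}\label{sec:21}

\begin{lemma}\label{la:21}
For a regular pair of type [2-1] we have $v=u+\alpha(z)\partial_z$, where $u$
is a vector field in $x,y$, and there are constants $\kappa,c$ such that
\begin{equation}\label{eq:ode21}
  \lie_uh=\kappa h\,,\qquad\alpha\zeta'=\zeta(\zeta+c)\,,\qquad
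  2\alpha'=\zeta+\kappa\,.
\end{equation}
Conversely, if \eqref{eq:ode21} holds, then $u+\alpha\partial_z$ is an
essential projective vector field of $|\zeta|(h+dz^2)$.
\end{lemma}

\begin{proof}
The form of $v$ follows from Corollary~\ref{cor:split}. For such a field, and
with $\tau=3\rho+\zeta$, the two blocks of \eqref{eq:L} are
\[
  \lie_uh=\Bigl(4\rho+\zeta-\frac{\alpha\zeta'}{\zeta}\Bigr)h\,,\qquad
  2\alpha'=4\rho+2\zeta-\frac{\alpha\zeta'}{\zeta}\,.
\]
Since $h$ and $\lie_uh$ do not depend on $z$, the bracket is a constant
$\kappa$. This gives \eqref{eq:ode21} with $c=4\rho-\kappa$. For the converse,
put $\rho=(\kappa+c)/4$. Then \eqref{eq:L} holds for the tensor $L$ in
\eqref{eq:21}, and Lemma~\ref{la:LC} applies.
\end{proof}

\begin{proposition}\label{prop:21}
If $(g,v)$ is regular of type [2-1] and $g$ has no homotheties, then $g$ has
the form \textup{(B)} or \textup{(C)} on some open set. The vector fields given
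in \textup{(B)} and \textup{(C)} are essential projective vector fields.
\end{proposition}

\begin{proof}
The function $\zeta$ is not constant, for otherwise $\partial_z$ would be a
Killing field. On a smaller box we thus have $\zeta'\ne0$ and $\zeta+c\ne0$,
and hence $\alpha\ne0$. Moreover $h$ has no non-zero local Killing field, as
this would be a Killing field of $g$.

\smallskip
\emph{Case $\kappa=0$.} Here $u$ is Killing for $h$, so $u=0$. Given
$\zeta=2\alpha'$, the second equation of \eqref{eq:ode21} says that
$(\zeta+c)/\alpha^2$ is a constant $q$. Thus \eqref{eq:ode21} is equivalent to
\begin{equation}\label{eq:alpha}
  \zeta=2\alpha'=q\alpha^2-c\,,
\end{equation}
and $q\ne0$. By \eqref{eq:Y}, $\alpha$ is a constant multiple of
$F(\ell z+z_0)$ with $F$ as in (B) and $\ell\ne0$. Taking $\ell z+z_0$ as the
new $z$ and $\ell^2h$ as the new $h$, we get $g=\beta F'(z)(h+dz^2)$. If
$F=1/z$ and $\lie_wh=2\lambda h$ with $\lambda$ constant, then
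$w+\lambda z\partial_z$ is a Killing field of $g$, so $w=0$. This is (B).
Conversely, for each of the four functions $F$, the pair $\alpha=F$,
$\zeta=2F'$ solves \eqref{eq:alpha} with suitable $q$ and $c$.

\smallskip
\emph{Case $\kappa\ne0$.} Rescaling $v$ rescales $\zeta$, $c$ and $\kappa$ by
the same factor, so we may assume $c\in\{0,2\}$. The field $u$ is not zero. On
a smaller set we can therefore choose $x,y$ with $u=\partial_x$, and introduce
$t$ by $dz=\alpha\,dt$. Then $v=\partial_x+\partial_t$, and \eqref{eq:ode21}
becomes
\[
  h=e^{\kappa x}h_0(y)\,,\qquad
  \frac{d}{dt}\log|\zeta|=\zeta+c\,,\qquad
  \frac{d}{dt}\log\alpha^2=\zeta+\kappa\,.
\]
The second equation says that $Y=\zeta+c/2$ solves $dY/dt=Y^2-c^2/4$. By
\eqref{eq:Y}, after a translation of $t$ we have $\zeta=-Z$ with $(Z,c)$ as in
(C). The difference of the last two equations says that
$\alpha^2=k|\zeta|e^{(\kappa-c)t}$. Hence $g=|\zeta|(h+\alpha^2dt^2)$ is the
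metric (C). Conversely, for a metric (C) these formulas for $\zeta$, $\alpha$
and $h$ define a solution of \eqref{eq:ode21}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The converse statement is contained in Propositions~\ref{prop:111}
and~\ref{prop:21}. The points near which $g$ has one of the asserted forms
make up an open set. To prove that it is dense, we show that every open set
$U$ contains such a point.

If an open subset of $U$ carries a non-zero homothetic vector field, we obtain
\eqref{eq:hom} near a point where this field does not vanish. So assume that
$g$ has no homotheties on $U$. Metrics of constant curvature have local
Killing fields, so after shrinking $U$ the tensor $G$ is nowhere scalar. Let
$v$ be the given projective vector field. Shrink $U$ to the open set where the
number of distinct eigenvalues of $L_v$ is largest, and apply
Lemma~\ref{la:LC}. If $L_v$ were a constant multiple of $\Id$ on an open set,
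then $v$ would be a non-zero homothetic vector field there. Hence $(g,v)$ is
regular on an open subset of $U$, and Proposition~\ref{prop:111}
or~\ref{prop:21} completes the proof.\qed

\begin{remark}\label{rmk:signature}
Positivity of $g$ was needed only to diagonalise $G$ and $L$. In arbitrary
signature, put $\varepsilon_i=g(e_i,e_i)$ and $\theta_i=g(e_i,\cdot\,)$ in the
proof of Lemma~\ref{la:LC}. Then $dX_i=\varepsilon_i\tau_i\theta_i$ and
$d\theta_i=\sum_j\varepsilon_j\omega_{ij}\wedge\theta_j$. The signs cancel in
\eqref{eq:closed}, and the metric \eqref{eq:21} acquires an overall sign. So
the vector fields in (A)--(C) are projective in every signature. The
classification also extends to the indefinite Levi-Civita metrics of
\cite{MV}, that is, to the situation where some $A=\bar g^{-1}g$ is
diagonalisable over $\R$ and not scalar. Indeed, exchanging the roles of $A$
and $G$ after \eqref{eq:det} gives $G\in\langle\Id,A\rangle$. Thus $G$ is
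diagonalisable, and by Lemma~\ref{la:riccati} so is $L$ wherever $G$ is not
scalar.
\end{remark}

\section{Proof of Proposition~\ref{prop:examples}}\label{sec:examples}

We shall see that $G$ is non-scalar on a dense open set for each of the three
metrics, and it suffices to argue on that set. By Lemma~\ref{la:riccati}, a
non-scalar $G$ has three distinct eigenvalues for the metrics (A), and two for
the metrics (B) and (C). So, besides excluding homotheties, we only have to
compare $g_1$ with (A), and $g_2,g_3$ with (B).

\subsection{The metric \texorpdfstring{$g_1$}{g1}}

Here $X_i=-\coth x^i$, $h_i=\pm(dx^i)^2$, $a=0$ and $b=-1$. A surface
$x^3=\mathrm{const}$ carries the metric
\[
  \psi\,\bigl[(X_3-X_1)(dx^1)^2+(X_3-X_2)(dx^2)^2\bigr]\,,
  \qquad\psi=X_2-X_1\,.
\]
The metric in brackets is flat and extends across $x^1=x^2$, where $\psi$
vanishes to first order. In terms of this flat metric, the Gauss curvature of
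the surface is $(|d\psi|^2-\psi\Delta\psi)/(2\psi^3)$, which is unbounded near
$x^1=x^2$. By \eqref{eq:frame} the principal curvatures are
$\tau_3/(2(X_3-X_j))$, $j=1,2$, and they stay bounded there. By the Gauss
equation, $g_1$ does not have constant curvature. As $g_1$ is analytic, $G$ is
non-scalar on a dense open set.

Let $w$ be a local homothetic vector field. Then $L_{v+w}-L_v$ is a constant
multiple of $\Id$, so Lemma~\ref{la:111} applies to both $v+w$ and $v$.
Subtracting, we find that $w^i$ is an affine function of $x^i$ and that
$w(X_i)$ is an affine function of $X_i$. The latter means
$w^i=(p_1\coth x^i+p_2)\sinh^2x^i$ with constants $p_1,p_2$. This is affine
only if it vanishes. Hence $g_1$ has no homotheties.

Now let $w$ be any local projective vector field. By Lemma~\ref{la:riccati},
$L_w=pL_v+q\Id$ with functions $p,q$. By the first equation of
\eqref{eq:frame}, applied to $L_w$, the function $pX_i+q$ depends on $x^i$
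only. So $p$ and $q$ are constant, as in the proof of Lemma~\ref{la:111}. Then
$w-pv$ is homothetic, and $w=pv$. It follows that the signs of $a^2-4b$ and of
$v(X_i)$, which do not change when $v$ is rescaled, depend on the metric
alone. For $g_1$ they are all positive. For a metric (A) without $\coth$,
however, $a^2-4b>0$ forces $F_i=\tanh$ and $v(X_i)=-1/\cosh^2x^i<0$.

\subsection{The metrics \texorpdfstring{$g_2$ and $g_3$}{g2 and g3}}

The Gauss curvature of $h_*$ is $K=-e^{-2x-y^2}$, and
$|dK|^2=4(1+y^2)|K|^3$. A local Killing field of $h_*$ therefore annihilates
$2x+y^2$ and $y^2$, so it vanishes. Thus $g_2$ belongs to (B) with $F=\coth$.
The metric $g_3$ belongs to (C) with $Z=1/t$ and $\kappa=2$.

For a warped product $dr^2+f(r)^2h$, put $I=(f_r/f)^2$ and $J=f_{rr}/f$. The
planes containing $\partial_r$ have sectional curvature $-J$. The plane
orthogonal to $\partial_r$ has sectional curvature $K_h/f^2-I$, where $K_h$ is
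the Gauss curvature of $h$. Where these two numbers differ, $\pm\partial_r$ are
the unit eigenvectors for the simple eigenvalue of $G$. There $J$ and
$I=\frac14(\operatorname{div}\partial_r)^2$ are isometry invariants, and $I/J$
is also invariant under constant rescalings of the metric. For $h=h_*$ this
applies on a dense open set, because $\partial_xK\ne0$. We compute
\[
  g_2:\quad J=1\,,\quad\frac IJ=\cosh^2z\,;\qquad\qquad
  g_3:\quad J=\frac{1+2t}{4}\,e^{-2t}\,,\quad\frac IJ=\frac1{1+2t}\,.
\]
A local homothetic vector field preserves $I/J$, hence $r$, hence $J$. Since
$J\ne0$, it is a Killing field. It is tangent to the level sets of $r$ and
commutes with $\partial_r$, so it is a Killing field of $h_*$ and vanishes.
Thus $g_2$ and $g_3$ have no homotheties.

Finally, the metrics (B) with $F=1/z$, $\tan z$, $\tanh z$ have constant $J$,
and $I/J$ equals $1$, $\sin^2z$, $-\sinh^2z$, respectively. They differ from
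$g_2$, for which $I/J>1$, and from $g_3$, for which $J$ is constant on no open
set.\qed

\end{document}
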